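\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{claim}{Claim}

\newtheoremstyle{numfirst}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
     {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{numfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\SO}{\mathrm{SO}(3)}

\title{Unique homogeneity, continua and Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two uniquely homogeneous spaces are constructed in ZFC. One is a first countable
Hausdorff continuum. The other is a connected Polish group in which every
continuous self-map is constant or a translation. This settles the compact case
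and the Polish case of the existence problem for uniquely homogeneous spaces. By
a theorem of Barit and Renaud, no example can be both compact and Polish.
\end{abstract}

\maketitle

\section{Introduction}

In this paper ``space'' means Hausdorff space, and a continuum need not be
metrizable.\vskip6pt

A space $X$ with more than one point is \emph{uniquely homogeneous} if for all
$x,y\in X$ exactly one autohomeomorphism of $X$ takes $x$ to $y$. Such spaces are
always connected \cite{avm1}. General information about them can be found in the
survey \cite{avm-survey}.

In 1955 Burgess \cite{burgess} asked whether a metrizable continuum can be
uniquely homogeneous. Ungar gave a negative answer in the finite-dimensional
case, and Barit and Renaud \cite{br} did so in general. Van Mill \cite{vm83} then
found a separable metrizable Baire group whose only autohomeomorphisms are the
translations, and later an example that is not a topological group \cite{vm84}.
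Arhangel'ski\u\i{} and van Mill \cite{avm1,avm2} gave further examples, including
a large family with only trivial continuous maps.

None of these spaces is compact or completely metrizable. So it has remained open
whether either of these two properties alone suffices in the theorem of Barit and
Renaud (see \cite{avm1} and \cite{avm-survey}).

\begin{ques}
Is there a compact uniquely homogeneous space?
\end{ques}

\begin{ques}
Is there a Polish uniquely homogeneous space?
\end{ques}

We know of no earlier example for either question, even under additional axioms.
Here both are answered in ZFC.

\begin{thm}\label{compact}
There is a first countable, separable, locally connected continuum that is
uniquely homogeneous.
\end{thm}

\begin{thm}\label{polish}
There is a non-trivial connected Polish Boolean group $G$ such that every
continuous function $G\to G$ is constant or a translation. In particular, $G$ is
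uniquely homogeneous.
\end{thm}

Our starting point is the CH construction by Hern\'andez-Guti\'errez \cite{hg} of
a compact countable dense homogeneous space without Cantor sets. He splits all
points of an orbit in the same way, so that a given group of homeomorphisms lifts
to the new space while a given Cantor set does not. Related lifting arguments are
due to Kunen \cite{kunen} and to de la Vega \cite{dlv}, who also destroys
unwanted homeomorphisms. These methods give $0$-dimensional spaces, and they only
split points with trivial stabilizer.

For Theorem \ref{compact} we split points whose stabilizer is a circle, and we
replace each of them by that circle. A transitive action then lifts to one that
is free and transitive, and no Cantor set lifts. The space is a resolution in the
sense of Fedorchuk \cite{fed}. Replacing points by circles of directions goes
back to Filippov \cite{fil}, and resolutions have been used before to obtain
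homogeneous compacta, for instance in \cite{vm03}. The new feature is a twist
that makes the topology determine the metric of the base. It is in the spirit of
Waraszkiewicz's spirals \cite{war}.

For Theorem \ref{polish} we follow the same plan with groups. At each step of an
inverse sequence a dense group of translations lifts, while no non-degenerate
continuum lifts to a small continuum. The result may be compared with the
complete metric linear space of Kalton and Roberts \cite{kr} whose only
continuous \emph{linear} self-maps are the scalars. The reader should know that
Theorem \ref{polish} contradicts the main assertion of the preprint \cite{auto};
see Section \ref{section-final}.

After the preliminaries of Section \ref{section-prelim}, Theorem \ref{compact} is
proved in Section \ref{section-compact}. Section \ref{section-polish}, which is
independent of it, derives Theorem \ref{polish} from Lemma \ref{thelemma}, and
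Section \ref{section-lemma} proves that lemma. In Section \ref{section-products}
we obtain $2^{\mathfrak c}$ compact examples. Section \ref{section-final} has
comments and questions.

\section{Notation and preliminaries}\label{section-prelim}

Images and preimages are written $f[A]$ and $f^\leftarrow[A]$. We will use two
classical facts about a locally Lipschitz function from an open subset of
$\mathbb C$ to $\mathbb C$. It is differentiable almost everywhere (Rademacher's
theorem), and it is holomorphic if its derivative is complex linear almost
everywhere (Weyl's lemma).

A group is \emph{Boolean} if $x+x=0$ for all $x$. The subgroup generated by $L$
is $\gen L$. A \emph{norm} on a Boolean group is a non-negative subadditive
function that vanishes exactly at $0$. It gives the invariant metric
$\norm{x+y}$. The topology of any Polish Boolean group comes from a complete
norm.

Let $(K,d)$ be a compact metric space. The finite subsets of $K$ of even
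cardinality form a Boolean group $B(K)$ under symmetric difference. For
$a,b\in K$ we write $a+b$ for $\{a\}\mathbin{\triangle}\{b\}$. For $z\in B(K)$,
let $\norm z$ be the least value of $\sum d(a_i,b_i)$ over all partitions of $z$
into pairs $\{a_i,b_i\}$. By the triangle inequality,
$\norm z\le\sum d(a_i,b_i)$ whenever $z=\sum(a_i+b_i)$, even if points are
repeated. So this is a norm, the \emph{Graev norm} (see \cite{sip}). The
completion of $B(K)$ is a Polish Boolean group, denoted by $A(K)$.

A function $q:K\to K'$ induces a homomorphism $q_*:B(K)\to B(K')$ with
$q_*(a+b)=q(a)+q(b)$. If $q$ is $1$-Lipschitz, this extends to a continuous
homomorphism $q_*:A(K)\to A(K')$.

\begin{lemma}\label{meager}
Let $P$ be a connected Polish Boolean group and let $\theta:P\to A(K)$ be a
non-zero continuous homomorphism. Then $\theta^\leftarrow[B(K)]$ is meager in
$P$.
\end{lemma}

\begin{proof}
The set $B_k$ of elements of $B(K)$ with at most $2k$ points is compact, being a
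continuous image of $K^{2k}$. Suppose that some $\theta^\leftarrow[B_k]$ has
non-empty interior. Then $\theta[W]\subset B_{2k}$ for some open neighborhood $W$
of $0$.

Let $E\subset W$ be a finite subgroup. Since $P$ is connected, the kernel of
$\theta$ is not open, so there are points $x$ arbitrarily close to $0$ with
$\theta(x)\ne0$. If such an $x$ is close enough to $0$, then $E+x\subset W$ and
$\theta(x)\notin\theta[E]$. By induction, $B_{2k}$ contains arbitrarily large
finite subgroups.

However, if $D\subset B_{2k}$ is a finite subgroup, each point of $\bigcup D$
lies in exactly half of the members of $D$. Hence $\bigcup D$ has at most $8k$
points and $D$ has at most $2^{8k}$ members, a contradiction.
\end{proof}

The next lemma lets us complete a compactly generated group while avoiding a
given $F_\sigma$ set. For other uses of Graev-type metrics to produce Polishable
subgroups, see \cite{dg}.

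\begin{lemma}\label{hull}
Let $P$ be a Polish Boolean group, let $L\subset P$ be compact with $0\in L$, and
let $F\subset P$ be an $F_\sigma$ set disjoint from $\gen L$. Then there are a
subgroup $G$ with $\gen L\subset G\subset P\setminus F$ and a Polish group
topology on $G$ such that
\begin{itemize}
\item[(a)] the inclusion $G\to P$ is continuous,
\item[(b)] $G$ and $P$ induce the same topology on $L$, and
\item[(c)] $\gen L$ is dense in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a compatible complete norm on $P$, and write $F$ as an increasing union of
closed sets $F_k$, $k\ge1$. The set $L_k$ of sums of $4k$ elements of $L$ is
compact and misses $F_k$. Choose $\delta_k>0$ such that $\norm{x+y}\ge\delta_k$
for all $x\in L_k$ and $y\in F_k$. For $t\ge0$ put
$$
\mu(t)=\max\Big\{t,\ \sup_{k\ge1}\min\{1/k,\ t/\delta_k\}\Big\}.
$$
Then $\mu(t)\to0=\mu(0)$ as $t\to0$, and $\mu(t)<1/k$ implies
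$t\le\delta_k\mu(t)$. For $x\in P$ let
$$
\norm x'=\inf\Big\{\sum_{i<\omega}\mu(\norm{a_i+b_i}):
a_i,b_i\in L,\ x=\sum_{i<\omega}(a_i+b_i)\Big\},
$$
and let $G=\{x\in P:\norm x'<\infty\}$.

Clearly $\norm x\le\norm x'$. Absolutely convergent series in $P$ can be
rearranged. So if $\sum\norm{x_m}'<\infty$, then $\sum x_m$ converges in $P$ and
$\norm{\sum x_m}'\le\sum\norm{x_m}'$. It follows that $G$ is a subgroup, that
$\norm\cdot'$ is a complete norm on it, and that (a) holds. For $a,b\in L$ we
have $\norm{a+b}'\le\mu(\norm{a+b})$, which gives $L\subset G$ and (b).
Truncating series gives (c). By (b) and (c), $G$ is separable.

Finally, let $x\in G$. Write $x=\sum(a_i+b_i)$ and $t_i=\norm{a_i+b_i}$, where
$\sum_{i\ge m}\mu(t_i)<1$ for some $m\geq1$. Let $k\ge m$. At most $2k$ indices
satisfy $i<m$ or $\mu(t_i)\ge1/k$, and the sum of the corresponding terms is in
$L_k$. The sum of $t_i$ over the other indices is less than $\delta_k$. Thus
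$x\notin F_k$ for all $k\ge m$, so $x\notin F$.
\end{proof}

\section{Proof of Theorem \ref{compact}}\label{section-compact}

Informally, we replace each point $x$ of the sphere by a circle, in such a way
that a path reaches that circle only by spiralling around $x$ at a prescribed
rate. A continuous function has to respect the circles. By counting turns we will
see that it has to respect distances too.

Let $S\subset\mathbb R^3$ be the unit sphere, with its geodesic distance $d$ and
its usual complex structure. Let $T_x$ be the circle of unit tangent vectors at
$x\in S$, so that $e^{it}v$ is the rotation of $v\in T_x$ by the angle $t$. For
$y\ne\pm x$, let $u_x(y)\in T_x$ be the initial direction of the shortest
geodesic from $x$ to $y$. Given a real number $a>0$, define
$$
f^a_x(y)=e^{ia/d(x,y)}\,u_x(y)\in T_x .
$$
Notice that $y\mapsto(d(x,y),f_x^a(y))$ is a homeomorphism from
$S\setminus\{\pm x\}$ onto $(0,\pi)\times T_x$.

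Let $X_a$ be the disjoint union of all the circles $T_x$, and let $p:X_a\to S$
send $T_x$ to $x$. Define $F_x:X_a\setminus T_{-x}\to T_x$ to be the identity on
$T_x$ and $f^a_x\circ p$ elsewhere. We give $X_a$ the topology generated by the
sets $p^\leftarrow[U]$ and $F_x^\leftarrow[W]$, where $x\in S$, $U$ is open in
$S$ and $W$ is open in $T_x$.

If $y\ne\pm x$, then $f^a_y$ is continuous at $x$. Therefore the sets
$p^\leftarrow[U]\cap F_x^\leftarrow[W]$ with $x\in U$ and $v\in W$ form a local
base at $v\in T_x$. In other words:
\begin{quote}
$(\ast)$ A net $(w_i)$ converges to $v\in T_x$ if and only if $p(w_i)\to x$ and
$F_x(w_i)\to v$.
\end{quote}

\begin{lemma}\label{basic}
$X_a$ is a first countable, separable, locally connected continuum, and each
$T_x$ has its usual topology. The natural action of $\SO$ on $X_a$ is a free and
transitive action by homeomorphisms.
\end{lemma}

\begin{proof}
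By the description of the local bases, $X_a$ is Hausdorff and first countable,
and $T_x$ has its usual topology. If $(w_i)$ is a universal net, then $p(w_i)$
converges to some $x\in S$, and $F_x(w_i)$, which is eventually defined,
converges in $T_x$. So $X_a$ is compact by $(\ast)$.

The map $p$ is closed and has connected fibers, so preimages of connected sets
are connected. In particular, $X_a$ is connected. Let $U$ be a small open disk
centered at $x$ and let $W\subset T_x$ be an open arc. The corresponding basic
set is $W\cup p^\leftarrow[\Sigma]$, where
$\Sigma=\{y\in U\setminus\{x\}:f^a_x(y)\in W\}$ is non-empty, open and connected.
By $(\ast)$, $W$ is in the closure of $p^\leftarrow[\Sigma]$. Hence basic sets
are connected. It also follows that any set with dense image under $p$ is dense,
so $X_a$ is separable.

The group $\SO$ acts freely and transitively on unit tangent vectors. Each
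$g\in\SO$ satisfies $f^a_{gx}(gy)=g f^a_x(y)$, so it permutes the sets that
generate the topology.
\end{proof}

Next we check that the splitting destroys all Cantor sets of $S$.

\begin{lemma}\label{nocantor}
If $Y\subset X_a$ is second countable, then $p[Y]$ is countable.
\end{lemma}

\begin{proof}
Regard tangent vectors as vectors in $\mathbb R^3$. For $y\neq\pm x$, consider
the rotation by the angle $d(x,y)$ that moves $x$ to $y$ along their great
circle. It takes $u_x(y)$ to $-u_y(x)$, and so it takes $f^a_x(y)$ to
$-f^a_y(x)$. Hence
$$
|f^a_x(y)+f^a_y(x)|\le d(x,y).
$$

Suppose that $p[Y]$ is uncountable. For $x\in p[Y]$ pick $v_x\in Y\cap T_x$. From
a fixed countable base of $Y$, pick a neighborhood $O_x$ of $v_x$ on which $F_x$
is defined and $|F_x-v_x|<1/2$. Uncountably many $x$ have the same $O_x$. Among
them there are $x\ne y$ with $d(x,y)<1/2$ and $|v_x-v_y|<1/2$. Then
$|f^a_x(y)-v_x|<1/2$ and $|f^a_y(x)-v_y|<1/2$, so $|v_x+v_y|<3/2$. This gives
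$|2v_x|<2$, which is absurd.
\end{proof}

\begin{propo}\label{maps}
Let $a,b>0$ and let $h:X_a\to X_b$ be continuous. Then either $p\circ h$ is
constant, or $a=b$ and $h$ is the action of an element of $\SO$.
\end{propo}

\begin{proof}
Each $h[T_x]$ is a metrizable continuum. By Lemma \ref{nocantor} its projection
is countable and connected, so it is a single point $\varphi(x)$. The function
$\varphi:S\to S$ is continuous because $p$ is a quotient map. Let
$k_x\in\mathbb Z$ be the degree of the restriction
$h_x:T_x\to T_{\varphi(x)}$ of $h$. For each $x$ we have
\begin{equation}\label{asymp}
\big|f^b_{\varphi(x)}(\varphi(y))-h_x(f^a_x(y))\big|\to0
\quad\text{as $y\to x$ with $\varphi(y)\ne\varphi(x)$.}
\end{equation}
Indeed, by compactness it is enough to consider sequences $y_n\to x$ such that
$f^a_x(y_n)$ converges to some $v$. Pick $w_n\in T_{y_n}$. Then $w_n\to v$, so
$h(w_n)\to h_x(v)$, and $(\ast)$ gives
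$f^b_{\varphi(x)}(\varphi(y_n))\to h_x(v)$.

\begin{claim}\label{ray}
Let $\gamma$ be a unit speed geodesic with $\gamma(0)=x$, and let
$r(s)=d(\varphi(x),\varphi(\gamma(s)))$. Assume that, for all small $s>0$, we
have $r(s)>0$ and $u_{\varphi(x)}(\varphi(\gamma(s)))$ is different from some
fixed element of $T_{\varphi(x)}$. Then $k_x\ge1$ and $r(s)/s\to b/(ak_x)$ as
$s\to0^+$.
\end{claim}

Put $y=\gamma(s)$ in \eqref{asymp} and choose continuous arguments for the two
unit vectors that appear there. A path in a circle that omits a point has bounded
argument, so the first argument is $b/r(s)+O(1)$. A map of degree $k_x$ lifts to
a function of the form $t\mapsto k_xt+O(1)$, so the second is $k_xa/s+O(1)$. The
difference of the two is continuous and its distance to $2\pi\mathbb Z$ tends to
$0$, so it is bounded near $0$. Thus $b/r(s)=k_xa/s+O(1)$. Since $r(s)\to0$,
Claim \ref{ray} follows.

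\begin{claim}\label{lip}
$\varphi$ is Lipschitz with constant $b/a$.
\end{claim}

Otherwise there are $y\neq z$ and $\lambda>b/a$ with
$d(\varphi(y),\varphi(z))>\lambda d(y,z)$. Let $\gamma:[0,\ell]\to S$ be a
shortest unit speed geodesic from $y$ to $z$, and let
$$
w(t)=d(\varphi(y),\varphi(\gamma(t)))-\lambda t .
$$
Then $w(0)=0<w(\ell)$. Let $t_0$ be the last point at which $w$ takes the value
$w(\ell)/2$. Put $x=\gamma(t_0)$ and $R=d(\varphi(y),\varphi(x))>0$. For
$0<s\le\ell-t_0$ we have $w(t_0+s)>w(t_0)$, that is,
$$
d(\varphi(y),\varphi(\gamma(t_0+s)))>R+\lambda s .
$$
It follows that $R<\pi$ and that
$d(\varphi(x),\varphi(\gamma(t_0+s)))>\lambda s$. It also follows that
$\varphi(\gamma(t_0+s))$ is not on the shortest geodesic from $\varphi(x)$ to
$\varphi(y)$. So for small $s$ its direction from $\varphi(x)$ is not
$u_{\varphi(x)}(\varphi(y))$. Claim \ref{ray} now gives
$\lambda\le b/(ak_x)\le b/a$. This contradiction proves Claim \ref{lip}.

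\begin{claim}\label{conformal}
If $\varphi$ has a non-zero derivative $D$ at $x$, then $D$ is complex linear and
has norm $b/a$.
\end{claim}

If $v\in T_x$ and $Dv\ne0$, then along the geodesic with direction $v$ the
vectors $u_{\varphi(x)}(\varphi(\gamma(s)))$ converge to $Dv/|Dv|$. By Claim
\ref{ray}, $k_x\ge1$ and $|Dv|=b/(ak_x)$. Such $v$ are dense in $T_x$, so $D$ is
a similarity with ratio $b/(ak_x)$. Let $\epsilon=\pm1$ be the sign of its
determinant.

On a small circle around $x$ we have $\varphi(y)\neq\varphi(x)$, and
$y\mapsto u_{\varphi(x)}(\varphi(y))$ has degree $\epsilon$. So does
$y\mapsto f^b_{\varphi(x)}(\varphi(y))$, since the extra factor has a continuous
logarithm. On the same circle $h_x\circ f^a_x$ has degree $k_x$. By
\eqref{asymp}, $\epsilon=k_x$. Hence both are $1$, and Claim \ref{conformal} is
proved.
\vskip6pt

By Claims \ref{lip} and \ref{conformal} and the two facts quoted in Section
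\ref{section-prelim}, $\varphi$ is holomorphic. So the norm of its derivative is
a continuous function on $S$ with values in $\{0,b/a\}$. If it is identically
$0$, then $p\circ h$ is constant.

Otherwise $\varphi$ is a local diffeomorphism of $S$. Hence it is a covering map,
and so a diffeomorphism. It preserves orientation and multiplies all distances by
$b/a$. Therefore $a=b$ and $\varphi$ is some $g\in\SO$. Now \eqref{asymp} says
that $|gf^a_x(y)-h_x(f^a_x(y))|\to0$ as $y\to x$. Since $f^a_x$ takes every value
arbitrarily close to $x$, we get $h_x=g$ on $T_x$ for all $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
By Proposition \ref{maps}, every autohomeomorphism of $X_1$ is the action of an
element of $\SO$. So $X_1$ is as required, by Lemma \ref{basic}.
\end{proof}

\section{Proof of Theorem \ref{polish}}\label{section-polish}

The splitting step is now the following lemma, whose proof is postponed to
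Section \ref{section-lemma}.

\begin{lemma}\label{thelemma}
For every metric continuum $C$ of diameter at most $1$ there are a metric
continuum $C'$ of diameter at most $1$ and a $1$-Lipschitz surjection
$q:C'\to C$ with the following property. If $Z$ is a connected subset of
$\{z\in A(C'):\norm z<1\}$ and $0\in Z$, then $q_*[Z]=\{0\}$.
\end{lemma}

It will be used twice. It leaves only countably many maps to be destroyed, and it
forces continuous functions that fix $0$ to be additive. A single generic point
can then destroy all unwanted maps.

\begin{proof}[Proof of Theorem \ref{polish}]
Start with $C_0=[0,1]$ and apply Lemma \ref{thelemma} repeatedly, to obtain maps
$q_n:C_{n+1}\to C_n$. Write $A_n=A(C_n)$ and $Q_n=(q_n)_*:A_{n+1}\to A_n$. Let
$C$ be the inverse limit of the $C_n$. It is a metrizable continuum that projects
onto each $C_n$. Fix $o\in C$ and define $\iota_n:C\to A_n$ by
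$\iota_n(c)=c_n+o_n$. These maps are continuous and not identically $0$, and
$Q_n\circ\iota_{n+1}=\iota_n$.

Let $\mathcal F_n$ be the group of continuous functions $\Phi:C\to A_{n+1}$ with
$\Phi(o)=0$, with the supremum norm. It is separable. Applying Lemma
\ref{thelemma} to $Z=(\Phi+\Psi)[C]$ we obtain:
\begin{quote}
$(\ast\ast)$ If $\Phi,\Psi\in\mathcal F_n$ and $\norm{\Phi+\Psi}<1$, then
$Q_n\circ\Phi=Q_n\circ\Psi$.
\end{quote}
Therefore the group
$$
M_n=\{Q_n\circ\Phi:\Phi\in\mathcal F_n\}
$$
is countable. Notice that $\iota_n\in M_n$.

\vskip6pt
\noindent{\it Step 1. Construction of $G$.}
Let $e:C\to\prod_{n<\omega}A_n^{M_n}$ be the map whose coordinates are all the
functions $f\in M_n$, $n<\omega$. Then $e(o)=0$, so $H=\gen{e[C]}$ is a union of
continua that contain $0$. Thus its closure $P$ is a connected Polish Boolean
group.

For $f\in M_n$, let $\bar f:P\to A_n$ be the corresponding projection. It is the
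only continuous homomorphism with $\bar f\circ e=f$. Hence $f\mapsto\bar f$ is
additive and $Q_n\circ\bar\iota_{n+1}=\bar\iota_n$. Also,
$\bar\iota_n[H]\subset B(C_n)$. By Lemma \ref{meager} and the Baire category
theorem, there is $g\in P$ such that
\begin{equation}\label{generic}
\bar f(g)\notin B(C_n)\quad\text{for all $n<\omega$ and }f\in M_n\setminus\{0\}.
\end{equation}
Choose $g_i\in H$ with $g_i\to g$, and let
$L=e[C]\cup\{g_i:i<\omega\}\cup\{g\}$. This set is compact and
$\gen L=H\cup(H+g)$. Let $F$ be the union of the following subsets of $P$:
\begin{itemize}
\item[(i)] $\{x\neq0:\bar\iota_n(x)=0\text{ for all }n<\omega\}$;
\item[(ii)] $\{x:\bar\iota_n(x)=\bar f(g)\}$, for $n<\omega$ and
$f\in M_n\setminus\{0,\iota_n\}$.
\end{itemize}
Then $F$ is an $F_\sigma$ set. We check that it misses $\gen L$.

A non-zero $x\in H$ has the form $e(c^1)+\dots+e(c^m)$, where $m\ge1$ and
$o,c^1,\dots,c^m$ are distinct. For large $n$ their $n$-th coordinates are
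distinct, so $\bar\iota_n(x)\ne0$. If $x\in H+g$, then $\bar\iota_0(x)\ne0$ by
\eqref{generic}. So $\gen L$ misses the set in (i). Now let $x$ belong to a set
in (ii). If $x\in H$, then $\bar f(g)\in B(C_n)$. If $x\in H+g$, then
$\overline{f+\iota_n}(g)\in B(C_n)$. Both contradict \eqref{generic}.

Let $G$ be the Polish group given by Lemma \ref{hull}. By part (b) of that lemma,
$e:C\to G$ is continuous and $g_i\to g$ in $G$. Together with part (c), this
shows that $H$ is a connected dense subgroup of $G$. So $G$ is connected and
non-trivial. Each $\bar f$ is continuous on $G$ by part (a).

\vskip6pt
\noindent{\it Step 2. Additivity.}
Let $h:G\to G$ be continuous. After composing with a translation we may assume
that $h(0)=0$, and we must show that $h$ is $0$ or the identity.

Fix $n<\omega$. For $x\in G$ define $\Phi_x\in\mathcal F_n$ by
$$
\Phi_x(c)=\bar\iota_{n+1}\big(h(x+e(c))+h(x)\big).
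$$
Since $C$ is compact, $x\mapsto\Phi_x$ is continuous. By $(\ast\ast)$, the
function $x\mapsto Q_n\circ\Phi_x$ is locally constant. So it is constant,
because $G$ is connected. Its value at $0$ is
$f_n=\bar\iota_n\circ h\circ e$. Thus $f_n\in M_n$ and
$$
\bar\iota_n(h(x+e(c)))=\bar\iota_n(h(x))+f_n(c)
\quad\text{for all $x\in G$ and $c\in C$.}
$$
By induction on the number of summands, $\bar\iota_n\circ h$ and $\bar f_n$ agree
on $H$. By continuity they agree on $G$.

\vskip6pt
\noindent{\it Step 3. Conclusion.}
In particular, $\bar\iota_n(h(g))=\bar f_n(g)$. Since $h(g)\in G$ and $G$ misses
the sets in (ii), we have $f_n\in\{0,\iota_n\}$. Moreover,
$f_n=Q_n\circ f_{n+1}$. So either $f_n=0$ for all $n$, or $f_n=\iota_n$ for all
$n$. In the first case $\bar\iota_n(h(x))=0$, and in the second
$\bar\iota_n(h(x)+x)=0$, for all $n<\omega$ and $x\in G$. As $G$ misses the set
in (i), $h$ is $0$ or the identity.
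\end{proof}

\section{Proof of Lemma \ref{thelemma}}\label{section-lemma}

The continuum $C'$ will be an inverse limit of finite graphs that approximate
$(C,d)$. Each edge is wound around many loops of the previous graph, and
different edges use almost disjoint sets of loops. This leaves little room for
cancellation modulo $2$.

\subsection*{The graphs}
Choose finite sets $W_0\subset W_1\subset\cdots\subset C$ such that $W_0$ is a
singleton and every point of $C$ is at distance at most $2^{-n}$ from $W_n$. Let
$n_0=0$. Let $n_{j+1}=n_j+1$ if $W_{n_j+1}$ has at most $2^{j+1}$ points, and
$n_{j+1}=n_j$ otherwise. Then $n_j\le j$ and $n_j\to\infty$. Put
$$
V_j=W_{n_j},\qquad \epsilon_j=2^{-n_j},\qquad k_j=n_j+1,\qquad s_j=2^{j+10}.
$$
The set $V_j$ has at most $2^j$ points. Let $r_j:V_{j+1}\to V_j$ send each point
to a nearest point of $V_j$. This is the identity when $n_{j+1}=n_j$. So for
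$i>j$ the composite map $V_i\to V_j$ moves points by at most
$\epsilon_j+\epsilon_j/2+\dots=2\epsilon_j$.

The graph $\Gamma_j$ has vertex set $V_j$. Two distinct vertices $v,w$ are joined
by one edge if $d(v,w)\le4\epsilon_j$. In addition, there are $s_j^2$ loops at
each vertex, labelled by $\mathbb F_j\times\mathbb F_j$, where $\mathbb F_j$ is
the field with $s_j$ elements. The closed $\epsilon_j$-balls around the vertices
cover the connected space $C$, so $\Gamma_j$ is connected. Loops count as edges,
each edge has length $1$, and $d_j$ is the path metric. Adjacent vertices of
$\Gamma_{j+1}$ have adjacent or equal images under $r_j$, since
$4\epsilon_{j+1}+2\epsilon_j=4\epsilon_j$ when $n_{j+1}>n_j$.

The graph $\Gamma_{j+1}$ has at most $4^{j+1}+2^{j+1}\cdot4s_j^2\le s_j^3$ edges.
So we may assign to its edges $e$ distinct polynomials $\phi_e$ of degree at most
$2$ over $\mathbb F_j$. (Graphs of polynomials are a standard source of almost
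disjoint sets.)

Define a continuous extension $p_j:\Gamma_{j+1}\to\Gamma_j$ of $r_j$ as follows.
Orient each edge $e$, say from $v$ to $w$, and cut it into $s_j+1$ \emph{pieces}
of equal length. The first $s_j$ pieces go at constant speed once around the
loops at $r_j(v)$ with labels $(\xi,\phi_e(\xi))$, one piece for each
$\xi\in\mathbb F_j$. The last piece goes at constant speed along the edge from
$r_j(v)$ to $r_j(w)$, or is collapsed to a point if these vertices coincide.

\subsection*{The continuum}
Let $C'$ be the inverse limit of the graphs $\Gamma_j$ with the maps $p_j$. It is
a metrizable continuum. For $x\in C'$, let $S_j(x)=\{x_j\}$ if $x_j$ is a vertex.
Otherwise let $S_j(x)$ be the set of endpoints of the edge that contains $x_j$.

The set $S_j(x)$ has $d$-diameter at most $4\epsilon_j$, and
$S_j(x)\subset r_j[S_{j+1}(x)]$. So $d(v,w)\le2\epsilon_j+4\epsilon_i$ whenever
$i>j$, $v\in S_j(x)$ and $w\in S_i(x)$. Thus the sets $S_j(x)$ converge to a
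point $q(x)\in C$, and $d(v,q(x))\le2\epsilon_j$ for all $v\in S_j(x)$. If
$d_j(x_j,y_j)<1$, then $S_j(x)$ meets $S_j(y)$. Hence
\begin{equation}\label{close}
d_j(x_j,y_j)<1\quad\text{implies}\quad d(q(x),q(y))\le4\epsilon_j .
\end{equation}
In particular, $q$ is continuous. Each $v\in\bigcup_jV_j$ is the image of the
thread that is eventually equal to $v$. So $q$ has dense image and is therefore
onto.

Define a metric on $C'$ by
$$
d'(x,y)=\max\Big\{\sqrt{d(q(x),q(y))},\
\sup_{j<\omega}\min\{16\,d_j(x_j,y_j),\ 1/k_j\}\Big\}.
$$
It is continuous because $k_j\to\infty$, so it is compatible by compactness. It
is bounded by $1$ and it makes $q$ a $1$-Lipschitz map. Moreover,
\begin{equation}\label{small}
d'(x,y)<\frac1{k_j}\quad\text{implies}\quad
d_j(x_j,y_j)\le\frac{d'(x,y)}{16}\ \text{ and }\
d(q(x),q(y))\le\frac{d'(x,y)}{k_j}.
\end{equation}

\subsection*{Chains}
A \emph{chain} in $\Gamma_j$ is a finite union of subintervals of edges, modulo
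finite sets. Equivalently, it is a $1$-chain modulo $2$ of some subdivision of
$\Gamma_j$. Chains are added by symmetric difference. A chain $\sigma$ has a
length $|\sigma|$ and a boundary $\partial\sigma\in B(\Gamma_j)$, which is the
set of points at which $\sigma$ has odd degree.

For a chain $\sigma$ in $\Gamma_{j+1}$, let $p_\#\sigma$ be the chain of points
of $\Gamma_j$ with an odd number of $p_j$-preimages in $\sigma$. This is the
usual induced chain map, since $p_j$ is simplicial for suitable subdivisions. So
$p_\#$ is additive, $\partial p_\#\sigma=(p_j)_*\partial\sigma$ and
$|p_\#\sigma|\le(s_j+1)|\sigma|$. We need three more facts.
\begin{itemize}
\item[(a)] If $u,v\in\Gamma_j$, then $u+v$ is the boundary of a chain of length
$d_j(u,v)$.
\item[(b)] If $|\rho|<1$, then every edge in which $\rho$ has positive length has
a point of $\partial\rho$ in its interior. This is because $\rho$ contains no
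whole edge.
\item[(c)] If $|\rho|<1$, then $\partial\rho$ can be partitioned into pairs of
points at distance less than $1$. This is because each component of a finite
graph has an even number of points of odd degree.
\end{itemize}

Let $U=\{z\in B(C'):\norm z<1\}$. For $z\in B(C')$, let $z_j\in B(\Gamma_j)$ be
its image under the homomorphism induced by the $j$-th projection.

\begin{claim}\label{decomp}
Let $z\in U$ and $j<\omega$. There are $y\in B(C')$ with at most $2n_j$ points
and a chain $\tau$ in $\Gamma_j$ such that
$$
z_j=y_j+\partial\tau,\qquad |\tau|\le\norm z/16,\qquad
\norm{q_*(z+y)}\le1/k_j .
$$
If $\norm z<1/k_j$, we can take $y=0$.
\end{claim}

Take a partition of $z$ into pairs that realizes $\norm z$. Let $y$ be the union
of the pairs whose $d'$-distance is at least $1/k_j$. There are fewer than
$k_j=n_j+1$ of them, and there are none if $\norm z<1/k_j$. Applying
\eqref{small} and (a) to the other pairs and adding up proves Claim \ref{decomp}.
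\vskip6pt

A \emph{$j$-filling} of $z\in U$ is a sequence $\sigma_0,\dots,\sigma_j$ of
chains in $\Gamma_0,\dots,\Gamma_j$ such that
$$
\partial\sigma_i=z_i\ \text{ and }\ |\sigma_i|\le1/2\quad(i\le j),\qquad
\sigma_{i-1}=p_\#\sigma_i\quad(1\le i\le j).
$$
The heart of the proof is that the bound $1/2$ improves by itself.

\begin{claim}\label{improve}
If $\sigma_0,\dots,\sigma_j$ is a $j$-filling of $z\in U$, then
$|\sigma_i|\le1/4$ for all $i\le j$.
\end{claim}

Take $y$ and $\tau$ from Claim \ref{decomp} for $z$ and $i$, and let
$\rho=\sigma_i+\tau$. Then $|\rho|<1$ and $\partial\rho=y_i$. By (b), $\rho$ is
contained in the union of a set $\mathcal E$ of $m\le2n_i\le2i$ edges. If $m=0$,
which is always so for $i=0$, then $|\sigma_i|=|\tau|\le1/16$. So let $m\ge1$,
and write $s=s_{i-1}=2^{i+9}$.

Call a piece of an edge in $\mathcal E$ \emph{private} if $p_{i-1}$ maps it onto
a loop, and maps no other piece of an edge in $\mathcal E$ onto that loop. Two
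distinct polynomials of degree at most $2$ agree at no more than two points. So
each edge in $\mathcal E$ has at most $1+2(m-1)$ pieces that are not private. In
total there are at most $2m^2\le8i^2$ such pieces, each of length $1/(s+1)$.

The part of $\rho$ that lies in private pieces is stretched by the factor $s+1$,
and none of its image is cancelled. Therefore
$$
(s+1)|\rho|-8i^2\le|p_\#\rho|\le|\sigma_{i-1}|+|p_\#\tau|
\le\frac12+\frac{s+1}{16}.
$$
Since $8i^2+1\le2^{i+6}$, we conclude that
$$
|\sigma_i|\le|\rho|+\frac1{16}\le\frac18+\frac{8i^2+1}{2^{i+9}}\le\frac14 .
$$
This proves Claim \ref{improve}. Let $E_j$ be the set of all $z\in U$ that have a
$j$-filling. Clearly $0\in E_j$.

\begin{claim}\label{gap}
There is $\eta_j>0$ such that if $z\in E_j$, $z'\in U$ and
$\norm{z+z'}<\eta_j$, then $z'\in E_j$.
\end{claim}

Choose $\eta_j\le1/k_j$ with $\eta_j\prod_{i<j}(s_i+1)\le1/4$. By Claim
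\ref{decomp}, $z_j+z_j'=\partial\tau_j$ for a chain $\tau_j$ with
$|\tau_j|\le\eta_j$. Put $\tau_{i-1}=p_\#\tau_i$ for $1\le i\le j$. Then
$\partial\tau_i=z_i+z'_i$ and $|\tau_i|\le1/4$ for all $i\le j$. If
$\sigma_0,\dots,\sigma_j$ is a $j$-filling of $z$, then by Claim \ref{improve}
the chains $\sigma_i+\tau_i$ form a $j$-filling of $z'$. This proves Claim
\ref{gap}.

\begin{claim}\label{bound}
If $z\in E_j$, then $\norm{q_*z}\le4n_j\epsilon_j+1/k_j$.
\end{claim}

Let $\sigma_0,\dots,\sigma_j$ be a $j$-filling of $z$, and take $y$ and $\tau$
from Claim \ref{decomp}. Then $y_j=\partial(\sigma_j+\tau)$ and
$|\sigma_j+\tau|<1$. Pair off points of $y$ that have the same $j$-th coordinate
for as long as possible. The remaining points project bijectively onto $y_j$, and
we pair them by (c). This partitions $y$ into at most $n_j$ pairs, and
\eqref{close} applies to each of them. So $\norm{q_*y}\le4n_j\epsilon_j$, and
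Claim \ref{bound} follows.
\vskip6pt

Now let $Z$ be as in the statement of the lemma, and fix $j$. The open unit ball
of $A(C')$ is covered by the closures of $E_j$ and $U\setminus E_j$. By Claim
\ref{gap} these closures are disjoint. Since $Z$ is connected and contains $0$,
it lies in the closure of $E_j$. By Claim \ref{bound},
$$
\norm{q_*z}\le4n_j2^{-n_j}+\frac1{n_j+1}\quad\text{for all }z\in Z .
$$
The right side tends to $0$ as $j\to\infty$. Thus $q_*[Z]=\{0\}$, and Lemma
\ref{thelemma} is proved.\qed

\section{Generalizations to products}\label{section-products}

The square of a space is never uniquely homogeneous, because exchanging the
coordinates fixes the diagonal. Products of different spaces $X_a$ behave better.
For non-empty $I\subset(0,\infty)$, let $X_I=\prod_{a\in I}X_a$.

\begin{thm}\label{products}
Every $X_I$ is uniquely homogeneous. If $X_J$ is a continuous image of $X_I$,
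then $J\subset I$.
\end{thm}

\begin{proof}
Let $h:X_I\to X_J$ be a continuous surjection, let $b\in J$, and let
$h_b:X_I\to X_b$ be the corresponding coordinate of $h$. By Proposition
\ref{maps}, the value of $p\circ h_b$ does not change if we alter one coordinate
$a\ne b$. The same then holds for finitely many such coordinates, and by
continuity for all of them at once. As $p\circ h_b$ is onto, it follows that
$b\in I$ and that $p\circ h_b$ is a non-constant function of the coordinate $b$
alone.

Now fix all other coordinates. By Proposition \ref{maps}, $h_b$ acts on the
coordinate $b$ as some $g_b\in\SO$. This element is determined by $p\circ h_b$,
so it does not depend on the coordinates that were fixed. Taking $J=I$, we see
that the autohomeomorphisms of $X_I$ are exactly the elements of $\SO^I$. This
group acts freely and transitively.
\end{proof}

A product of at most $\mathfrak c$ separable spaces is separable, so we obtain
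the following.

\begin{coro}
There are $2^{\mathfrak c}$ pairwise non-homeomorphic separable continua that are
uniquely homogeneous. Among them are $\mathfrak c$ first countable ones, and also
some of cardinality $2^{\mathfrak c}$.
\end{coro}

\section{Final remarks about uniquely homogeneous spaces}\label{section-final}

The group $G$ of Theorem \ref{polish} is an infinite Polish group whose only
continuous automorphism is the identity. So it is a counterexample to the
statement in the title of the preprint \cite{auto}. For Boolean groups, that
statement is derived there from Lemma 2.4 and Proposition 2.5 of \cite{auto},
which concern ``topologically free'' sequences with dense span. We have not
examined that argument in full and do not claim to have located the faulty step.
We only note that a dense subgroup of a connected group has no non-zero
continuous homomorphism to $\mathbb Z/2\mathbb Z$, so no basis of such a subgroup
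has a continuous coordinate function.

Van Mill's group in \cite{vm83} is locally connected, but ours is not. Indeed, if
$G$ contained an arc, then a non-constant continuous function from $G$ into a
proper subarc would contradict Theorem \ref{polish}. On the other hand,
connected and locally connected Polish spaces are arcwise connected.

\begin{ques}
Is there a locally connected Polish space that is uniquely homogeneous?
\end{ques}

Our compact examples are separable and, unlike the space of \cite{hg}, they still
contain Cantor sets, inside the circles $T_x$.

\begin{ques}
Can a uniquely homogeneous compact space be non-separable? Can it fail to contain
a Cantor set?
\end{ques}

\end{document}
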